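\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title[Extending continuous rational functions]
{Extending continuous rational functions\\ without blowing up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A {\it real algebraic variety} is, in this note, the common zero set
$Z\subset\R^N$ of some polynomials, taken up to biregular isomorphism.
A function $f:Z\to\R$ is {\it regular} at $a\in Z$ if there are
polynomials $p,q$ such that
$$
qf=p \ \mbox{ on } Z \qtq{and} q(a)\neq 0.
$$
(One usually asks for the identity only outside a closed subvariety
$T\not\ni a$. This is equivalent: multiply $p$ and $q$ by a polynomial
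that vanishes on $T$ but not at $a$.) We call $f$ a {\it continuous
rational function} if it is continuous in the Euclidean topology and
regular on a Zariski dense open set. A typical one is $x^2y/(x^2+y^2)$
on $\R^2$, with the value $0$ at the origin.

We are concerned with the following extension problem.

\begin{ques}\label{ques}
Let $Z$ be a closed subvariety of $X$ and $f$ a continuous rational
function on $Z$.
\begin{enumerate}
\item When is $f$ the restriction of a continuous rational function $F$
on $X$?
\item Can $F$ be chosen regular everywhere, except at those points of
$Z$ where $f$ itself is not regular?
\item What happens over $p$-adic fields?
\end{enumerate}
\end{ques}

Koll\'ar and Nowak \cite{KN} proved that $F$ exists exactly when $f$ is
{\it hereditarily rational}, and that the answer to
Question~\ref{ques}.2 is then yes. They also constructed extensions over
$p$-adic fields, with no claim about where these are regular. The
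purpose of this note is to obtain all of these results from one short
estimate.

Section~1 shows the mechanism on two plane curves. Section~2 proves the
real case, Theorem~\ref{main.thm} and Proposition~\ref{ext.prop}. The
extension $F$ is a weighted average of a fraction representing $f$ and
of a function supplied by induction. To see that it is continuous, we
compare $F(x)$ with the value of $f$ at a point of $Z$ that is nearly
closest to $x$. This needs only the classical inequality between a
polynomial and the distance to its zero set.

In Section~3 the same argument is carried out over any complete valued
field of characteristic $0$ that is not algebraically closed. In
particular, Question~\ref{ques}.2 has a positive answer over $p$-adic
fields as well. We also deduce the distance inequality from the inverse
function theorem there, so nothing in this note depends on blow-ups or
on the theory of semialgebraic sets.

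The earlier proofs are of two kinds. Those of \cite{Kol} and
\cite[Sec.3]{KN} use resolution of singularities. The more elementary
ones, \cite{Now12} and \cite[Prop.10]{KN}, are the closest to ours. They
blow up the ideal generated by a numerator and a denominator, argue
separately near a certain semialgebraic subset of the blow-up and on its
complement, apply the semialgebraic \L{}ojasiewicz inequality on the
latter, and descend by properness. The induction, the ideal of
denominators and the cut-off factors of the shape $Q^m/(Q^m+H)$ used
below all come from these two papers. What is new is the proof of
continuity, which replaces all the steps just listed. Comparison with a
nearest point is itself an old device in extension problems; see
\cite{Whi}.

Nowak adapted the second kind of proof to Henselian valued fields of
equicharacteristic $0$ \cite{Now17,Now20}. The general theory of
continuous rational functions is developed in \cite{FHMM}. For extension
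theorems in related classes of functions see \cite{Ban,Bil,CMS}.


\section{Examples}

If $f=P/Q$ on a dense open subset of $Z$, then $P/Q$ can be expected to
behave well only very near $Z$. One therefore multiplies it by a factor
that equals $1$ on $Z$ and is small outside a thin region around $Z$.
The first example shows how thin the region has to be.

\begin{exmp}\label{tangent.exmp}
Fix $k\geq 2$ and let $Z:=\bigl(y(y-x^k)=0\bigr)\subset\R^2$. Let $f$ be
$0$ on the first branch and $x$ on the second, so that $f=y/x^{k-1}$
away from the origin. For $m\geq k$ the function
$$
F_m:=\frac{y}{x^{k-1}}\cdot\frac{x^{2m}}{D},
\qtq{where} D:=x^{2m}+y^2(y-x^k)^2,
$$
is regular outside the origin and agrees there with $f$ along $Z$.
We claim that it tends to $0$ at the origin iff $m>2k-2$.

If $m\leq 2k-2$, its limit along the curve $y=x^{k-1}$ is $1$ or
$\frac12$. Let $m>2k-2$. Near $Z$, where $|y|\leq 2|x|^k$, we have
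$|F_m|\leq 2|x|$. Elsewhere $D\geq\max(x^{2m},y^4/16)$, hence
$$
|F_m|\leq 2D^{\frac14-\frac{k-1}{2m}},
$$
and the exponent is positive. The general proof ends with a positive
power of the denominator in the same way.
\end{exmp}

A Zariski dense open subset of $Z$ may miss a Euclidean open piece of
$Z$. The next example shows that this does no harm, provided that the
identity $Qf=P$ holds at {\it every} point of $Z$.

\begin{exmp}\label{isolated.exmp}
The curve $Z:=(x^2+y^2-x^3=0)\subset\R^2$ consists of the origin and a
branch lying in $x\geq1$. Set $f:=1/x$ on the branch and $f(0,0):=0$.
The identity $xf=1$ fails at the origin, but $x^2f=x$ holds on all of
$Z$. An extension is
$$
F:=\frac{x}{x^2}\cdot\frac{x^6}{x^6+(x^2+y^2-x^3)^2}.
$$
It is continuous since $|F|\leq 4|x|$ for $|x|\leq\frac12$.
\end{exmp}


\section{Extending hereditarily rational functions}

We begin with the obstruction to extending a function, which was found
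in \cite{Kol} and \cite[Prop.7]{KN}. It can be seen as a form of
l'H\^opital's rule.

\begin{prop}\label{restr.prop}
Let $F$ be a continuous rational function on a smooth variety $X$ and
$Y\subset X$ an irreducible closed subvariety. Then $F|_Y$ is regular on
a nonempty Zariski open subset of $Y$.
\end{prop}

Proof. Choose an irreducible Zariski open set $U\subset X$ that meets
$Y$ and carries regular functions $t=(t_1,\dots,t_m)$ whose
differentials form a basis of the cotangent space at every point. The
$t_i$ are analytic coordinates near each point of $U$, and the
derivations $\partial/\partial t_i$ take regular functions to regular
functions.

Since $F$ is regular at some point of $U$, we have $qF=p$ on $X$, where
$p,q$ are polynomials and $q|_U\not\equiv0$. As $U$ is irreducible, $q$
vanishes to finite order at each of its points. Let $k\geq 0$ be the
least order attained on $Y\cap U$, and let $\partial^\alpha q$ be a
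derivative of order $k$ that is not identically zero on $Y\cap U$. Near
any $y\in Y\cap U$, the continuity of $F$ gives
$$
p-F(y)q=\bigl(F-F(y)\bigr)q=o\bigl(|t-t(y)|^k\bigr).
$$
The left hand side is analytic, so its derivatives of order $k$ vanish
at $y$. Thus $F(y)=\partial^\alpha p(y)/\partial^\alpha q(y)$ for all
$y\in Y\cap U$ with $\partial^\alpha q(y)\neq0$. \qed

\begin{defn}[\cite{Kol,KN}]
A function $f:Z\to\R$ is {\it hereditarily rational} if it is continuous
and, for each irreducible closed subvariety $Y\subset Z$, the
restriction $f|_Y$ is regular on a nonempty Zariski open subset of $Y$.

This property passes to restrictions to closed subvarieties. Taking for
$Y$ the irreducible components of $Z$, we see that such an $f$ is a
continuous rational function.
\end{defn}

The answer to Question~\ref{ques}.1 is the following
\cite[Thm.9]{KN}.

\begin{thm}[Koll\'ar--Nowak]\label{main.thm}
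For a continuous rational function $f$ on a real algebraic variety $Z$,
these conditions are equivalent.
\begin{enumerate}
\item $f$ is hereditarily rational.
\item Whenever $Z$ is a closed subvariety of a variety $X$, there is a
hereditarily rational function on $X$ that restricts to $f$.
\item Whenever $Z$ is a closed subvariety of a variety $X$, there is a
continuous rational function on $X$ that restricts to $f$.
\item For at least one smooth variety $X_0$ having $Z$ as a closed
subvariety, there is a continuous rational function on $X_0$ that
restricts to $f$.
\end{enumerate}
\end{thm}

Proof. We have just noted that (2) implies (3). To get (4) from (3), take
$X_0=\R^N$. Proposition~\ref{restr.prop} gives (4) $\Rightarrow$ (1).
The remaining implication (1) $\Rightarrow$ (2) is the case $W=Z$ of the
next statement, which also answers Question~\ref{ques}.2.

\begin{prop}\label{ext.prop}
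Let $W\subset Z$ be closed subvarieties of a real algebraic variety $X$.
Every hereditarily rational function $f$ on $Z$ that is regular outside
$W$ is the restriction of a hereditarily rational function $F$ on $X$
that is regular outside $W$.
\end{prop}

Proof. It is enough to treat $X=\R^N$, since we can restrict $F$
afterwards. We use Noetherian induction on $Z$, starting with $F=0$ for
$Z=\emptyset$.

The polynomials $q$ for which $qf$ is a polynomial function on $Z$ form
an ideal. It contains the ideal of $Z$, so its zero set in $\R^N$
consists precisely of the points of $Z$ where $f$ is not regular. We may
shrink $W$ to this set, and then $W\neq Z$. Taking sums of squares of
generators of these two ideals, we get polynomials $Q,H\geq0$ and $P$
such that
$$
(Q=0)=W,\qquad (H=0)=Z \qtq{and} Qf=P \ \mbox{ on all of } Z.
\eqno{(\ref{ext.prop}.1)}
$$
By induction, $f|_W$ has a hereditarily rational extension $G$ to $\R^N$
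that is regular outside $W$.

Let $d(x)$ be the distance from $x$ to $Z$. By Theorem~\ref{dist.thm}
there is an $n\geq1$ such that $d^n=O(|H|)$ near each point of $Z$. Set
$F:=f$ on $W$, and on $\R^N\setminus W$ set
$$
F:=\lambda\cdot\frac PQ+(1-\lambda)\cdot G,
\qtq{where}
\lambda:=\frac{Q^{n+1}}{Q^{n+1}+H}.
\eqno{(\ref{ext.prop}.2)}
$$
Then $F$ is regular outside $W$, and $F|_Z=f$ because $\lambda=1$ on
$Z\setminus W$. An irreducible subvariety either lies in $W$, where
$F=f$, or meets $\R^N\setminus W$, where $F$ is regular. So only the
continuity of $F$ remains to be shown. Since $F|_W$ is continuous, this
amounts to the following.
\medskip

{\it Claim.} If $x\notin W$ tends to $w\in W$, then $F(x)$ tends to
$f(w)$.
\medskip

For each $x$ pick $z\in Z$ with $|x-z|\leq 2d(x)$. Then $z\to w$, so
both $f(z)$ and $G(x)$ tend to $f(w)$. Write
$$
F(x)-f(z)=\frac{\lambda(x)}{Q(x)}\cdot\bigl(P(x)-f(z)Q(x)\bigr)
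+\bigl(1-\lambda(x)\bigr)\cdot\bigl(G(x)-f(z)\bigr).
$$
The second summand tends to $0$ since $\lambda$ is bounded. For the
first one, put $D:=|Q(x)|^{n+1}+|H(x)|$ and note that $D\to0$. By the
choice of $\lambda$,
$$
\frac{\lambda(x)}{Q(x)}=O\Bigl(\frac{|Q(x)|^n}{D}\Bigr)
=O\bigl(D^{-\frac1{n+1}}\bigr).
\eqno{(\ref{ext.prop}.3)}
$$
The polynomial $P-f(z)Q$ vanishes at $z$ by (\ref{ext.prop}.1). Since
$P,Q$ are Lipschitz near $w$ and $f(z)$ stays bounded, this gives
$$
P(x)-f(z)Q(x)=O\bigl(|x-z|\bigr)=O\bigl(d(x)\bigr)
=O\bigl(D^{\frac1n}\bigr).
$$
Hence the first summand is $O\bigl(D^{\frac1n-\frac1{n+1}}\bigr)$, and
it tends to $0$ too. \qed
\medskip

The exponent $n$ was supplied by the inequality below. Over $\R$ it goes
back to H\"ormander \cite{Hor} and \L{}ojasiewicz \cite{Loj}. Over
$p$-adic fields it comes from Greenberg's theorem \cite{Gre}; see also
\cite{TVVW}. A proof covering all cases is given at the end of
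Section~3.

\begin{thm}[Distance inequality]\label{dist.thm}
Let $K$ be a field of characteristic $0$ that is complete for a
nontrivial absolute value, for instance $K=\R$. Let
$H\in K[x_1,\dots,x_N]$ have nonempty zero set $Z\subset K^N$, and let
$d(x)$ be the distance from $x$ to $Z$ in the maximum norm. Then there
is an integer $n\geq 1$ such that, for every $w\in Z$,
$$
d(x)^n=O\bigl(|H(x)|\bigr) \qtq{as} x\to w.
$$
\end{thm}


\section{Varieties over complete valued fields}

Let $K$ be as in Theorem~\ref{dist.thm}, and assume that it is not
algebraically closed. Besides $\R$, the main examples are the finite
extensions of $\Q_p$. Varieties are now Zariski closed subsets of $K^N$,
and the other definitions are unchanged.

The ordering of $\R$ entered Section~2 only through sums of nonnegative
polynomials. As in \cite[Lem.13]{KN}, a form without nontrivial zeros
takes their place. Choose a field extension $L=K(\theta)$ of finite
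degree $e\geq2$ and consider the binary form
$$
\nu(a,b):=\operatorname{Norm}_{L/K}(a+b\theta).
$$
(For a $p$-adic field with uniformizer $\pi$ one can take
$a^2-\pi b^2$.) The absolute value extends to $L$, with
$|\nu(a,b)|=|a+b\theta|^e$. Since all norms on $K^2$ are equivalent,
there is a $C>0$ such that
$$
\nu(a,0)=a^e \qtq{and} \bigl(|a|+|b|\bigr)^e\leq C\,|\nu(a,b)|
\quad\mbox{for } a,b\in K.
\eqno{(*)}
$$
In particular, every ideal $(g_1,\dots,g_r)$ contains a single
polynomial with the same zeros in $K^N$, namely
$\nu(\cdots\nu(\nu(g_1,g_2),g_3)\cdots,g_r)$.

This also shows that our setting includes the $K$-points of every
quasi-projective $K$-variety $V=\bar V\setminus B$. Combine homogeneous
equations of $B$ in the same way, raising them to a common degree at
each step. If $g$ is the resulting form, then $\bar V\setminus(g=0)$ is
an affine open subvariety of $V$ that contains $V(K)$.

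\begin{prop}\label{K.prop}
Theorem~\ref{main.thm} and Proposition~\ref{ext.prop} hold over $K$.
\end{prop}

Proof. The proof of Proposition~\ref{restr.prop} and the deduction of
Theorem~\ref{main.thm} need no change. In the proof of
Proposition~\ref{ext.prop} we make two.

$\bullet$ To obtain (\ref{ext.prop}.1), use $\nu$ as above in place of
sums of squares.

$\bullet$ In (\ref{ext.prop}.2), take
$\lambda:=Q^{e(n+1)}/\nu(Q^{n+1},H)$.

By $(*)$, this $\lambda$ is regular outside $W$, equals $1$ on
$Z\setminus W$, and satisfies
$$
|\lambda|\leq C\Bigl(\frac{|Q|^{n+1}}{|Q|^{n+1}+|H|}\Bigr)^e
\leq C\,\frac{|Q|^{n+1}}{|Q|^{n+1}+|H|}.
$$
So $\lambda$ is bounded and (\ref{ext.prop}.3) holds. No other property
of $\lambda$ was used. \qed
\medskip

It remains to prove the distance inequality. The argument is Greenberg's
Noetherian induction \cite{Gre}, combined with the substitution that
proves Tougeron's implicit function theorem \cite{Tou}. It rests on two
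textbook facts.

$\bullet$ The Jacobian criterion \cite[Sec.16.6]{Eis}. In characteristic
$0$, a prime ideal $I\subset K[x]$ of height $c$ contains polynomials
$h_1,\dots,h_c$ that generate $IK[x]_I$ and whose Jacobian matrix has a
$c\times c$ minor not in $I$.

$\bullet$ The inverse function theorem \cite[Part II, Chap.II]{Ser}. Over
a complete valued field, a polynomial map $K^m\to K^m$ is a local
homeomorphism at each point where its differential is invertible.
\medskip

Proof of Theorem~\ref{dist.thm}. For an ideal
$I=(g_1,\dots,g_r)\subset K[x]$ consider the function
$|I|:=\max_i|g_i|$. Up to locally bounded factors it does not depend on
the generators. Call $I$ {\it good} if there is an $n\geq 1$ such that
$d^n=O(|I|)$ near every point of $Z$; any larger $n$ then works too. The
unit ideal is good, a product of good ideals is good, and so is any
ideal containing a good one.

Suppose that $(H)$ is not good, and let $I\ni H$ be maximal among the
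ideals that are not good. If $a,b\notin I$, then $(I,ab)$ contains the
good ideal $(I,a)(I,b)$, so $ab\notin I$. Thus $I$ is prime.

Take $h=(h_1,\dots,h_c)$ and a minor $\Delta\notin I$ of its Jacobian
matrix $h'$ as in the Jacobian criterion. Choose $s\notin I$ with
$sH\in(h_1,\dots,h_c)$ and set $q:=s\Delta\notin I$. Then every point of
$K^N$ where $h=0$ and $q\neq0$ lies in $Z$. By maximality, $(I,q^2)$ is
good, say with exponent $n\geq2$. We show that $I$ is good with the same
exponent, a contradiction.

By Cramer's rule there is an $N\times c$ polynomial matrix $A$ such that
$h'A=q\cdot{\bf 1}_c$. For $u\in K^c$ put $z:=x+q(x)A(x)u$. Taylor
expansion gives
$$
h(z)=h(x)+q(x)^2\bigl(u+R(x,u)\bigr)
\qtq{and}
q(z)=q(x)\bigl(1+S(x,u)\bigr),
$$
where $R$ and $S$ are polynomial, with all terms of degree at least $2$,
respectively $1$, in $u$. Fix $w\in Z$. Near $(w,0)$ we have
$|R|\leq\frac12|u|$ and $|S|<1$, and the differential of
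$(x,u)\mapsto(x,u+R)$ at $(w,0)$ is the identity. So there is an
$\epsilon>0$ such that, for $|x-w|<\epsilon$ and $|t|<\epsilon$, the
equation $u+R(x,u)=t$ has a solution with $|u|\leq2|t|$ and
$|S(x,u)|<1$. Let $|x-w|<\epsilon$.

If $|h(x)|<\epsilon|q(x)|^2$, take $t=-h(x)/q(x)^2$. Then $h(z)=0$ and
$q(z)\neq0$, so $z\in Z$ and
$$
d(x)^2\leq|x-z|^2=O\bigl(|q(x)|^2|t|^2\bigr)=O\bigl(|h(x)|\bigr)
=O\bigl(|I|(x)\bigr).
$$
Otherwise $|q(x)|^2\leq|h(x)|/\epsilon$, and so
$d(x)^n=O\bigl(|(I,q^2)|(x)\bigr)=O\bigl(|I|(x)\bigr)$.
In both cases $d^n=O(|I|)$ near $w$, as required. \qed


\end{document}
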